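\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{qn}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Volumes and successive log discrepancies]{Bounding the volumes of singular Fano varieties by successive log discrepancies}
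\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To an $n$-dimensional klt weak log Fano pair $(X,\Delta)$ we attach numbers $\epsilon_1\leq\epsilon_2\leq\cdots\leq1$, modeled on Minkowski's successive minima, of which the first is the minimal log discrepancy. We prove that $\Vol(-K_X)\leq C_n\prod_{i=1}^{n-1}\epsilon_i^{-(n-i)2^{i-1}}$, and that this is the best monomial bound in the $\epsilon_i$. For threefolds it reads $\Vol(-K_X)\leq C_3/(\epsilon_1\epsilon_2)^2$. As a consequence, the volume of an $\epsilon$-lc Fano variety of bounded regularity is bounded by a power of $1/\epsilon$ whose exponent is linear in $n$.
\end{abstract}
\maketitle

All varieties are complex and all divisors have rational coefficients. We first fix the terminology for singularities.

\begin{definition}
Let $X$ be a normal projective variety and $\Delta$ a divisor with $K_X+\Delta$ $\QQ$-Cartier. The log discrepancy of a prime divisor $E$ on a resolution $\pi:Y\rightarrow X$ is
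\[a(E,X,\Delta)=1+{\rm mult}_E(K_Y-\pi^*(K_X+\Delta)).\]
For $\Delta\geq0$, the pair $(X,\Delta)$ is klt (resp. lc, $\epsilon$-lc) if all log discrepancies are $>0$ (resp. $\geq0$, $\geq\epsilon$). It is weak log Fano if $-(K_X+\Delta)$ is nef and big.
\end{definition}

Lai \cite{Lai} gave an explicit upper bound, in terms of $\epsilon$, for the degree of an $\epsilon$-klt $\QQ$-factorial log Fano threefold of Picard number one. Jiang \cite{J21} removed the assumption on the Picard number, and Jiang and Zou \cite{JZ} obtained the bound $3200/\epsilon^4$ for $\epsilon<1/3$. For canonical threefolds the optimal bound is $72$ by \cite{JZZ}. In arbitrary dimension the volumes are bounded by Birkar's theorems \cite{B19,B21}. Recently Bie, Du and Yu \cite{BDY} proved that
\begin{equation*}
\Vol(-K_X)\leq C_n\,\epsilon^{-(2^n-n-1)}\tag{$\Diamond$}
\end{equation*}
for $\epsilon$-lc log Fano pairs of dimension $n$. Toric examples show that this exponent cannot be lowered, see \cite{A16,Zou}.

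These estimates take into account only the worst divisor over $X$. The examples attaining $(\Diamond)$ have many divisors of small log discrepancy, while the three-dimensional cones in \cite{Lai} have just one, and their volumes are only of order $1/\epsilon^2$. We show that this difference reflects a general inequality, which involves the following invariants.

\begin{definition}\label{eps}
Let $(X,\Delta)$ be klt and $0<\delta\leq1$. A \textbf{$\delta$-model} of $(X,\Delta)$ is a normal $\QQ$-factorial projective variety $Y$, birational to $X$, such that every prime divisor of $Y$ which is exceptional over $X$ has log discrepancy $<\delta$.

For $0<\lambda<\delta$, let $\rk(\lambda)$ be the largest number of distinct prime divisors of log discrepancy $\leq\lambda$ which pass through one point of one $\delta$-model. Let $\epsilon_i(X,\Delta;\delta)$ be the least $\lambda<\delta$ with $\rk(\lambda)\geq i$, or $\delta$ if there is none. The numbers $\epsilon_i=\epsilon_i(X,\Delta;1)$ are the \textbf{successive log discrepancies} of $(X,\Delta)$.
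\end{definition}

A klt pair has finitely many divisors of log discrepancy $<1$, and they can be extracted by \cite[Corollary 1.4.3]{BCHM}. Hence the minima exist, $\epsilon_1\leq\epsilon_2\leq\cdots\leq1$, and $(X,\Delta)$ is $\epsilon$-lc exactly when $\epsilon\leq\epsilon_1$. Clearly $\epsilon_i$ is at least the $i$-th smallest log discrepancy of a divisor over $X$.

\begin{thmA}[Theorem \ref{I}]
For each $n$ there is a constant $C_n$ such that every $n$-dimensional klt weak log Fano pair $(X,\Delta)$ satisfies
\[\Vol(-(K_X+\Delta))\leq\Vol(-K_X)\leq C_n\prod_{i=1}^{n-1}\epsilon_i^{-(n-i)2^{i-1}}.\]
Up to the constant, this implies every bound $C\prod\epsilon_i^{-e_i}$ with $e_i\geq0$ which is valid for $n$-dimensional $\QQ$-factorial klt Fano varieties of Picard number one.
\end{thmA}

The exponents add up to $2^n-n-1$, so replacing each $\epsilon_i$ by $\epsilon_1$ gives $(\Diamond)$. In dimension three, and in particular in the setting of \cite[Theorem B]{Lai}, we get
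\[\Vol(-K_X)\leq\frac{C_3}{\epsilon_1^2\,\epsilon_2^2}.\]
Thus a volume of larger order than $1/\epsilon_1^2$ requires two divisors of small log discrepancy which meet on some model. The proof also refines the threshold estimate \cite[Theorem 1.2]{BDY}, see Theorem \ref{ind}(2).

Our second result concerns the regularity of Shokurov \cite{Sho}. Let $\reg(X)$ be the largest dimension of the dual complex of an lc pair $(X,\Theta)$ with $K_X+\Theta\sim_\QQ0$, where the empty complex has dimension $-1$. Put
\[e(n,s)=\sum_{i=1}^{s}(n-i)2^{i-1}=(n-s+1)2^s-n-1.\]

\begin{thmB}[Theorem \ref{II}]
Let $(X,\Delta)$ be an $n$-dimensional $\epsilon$-lc weak log Fano pair with $\reg(X)<s\leq n$. Then
\[\Vol(-K_X)\leq C'_n\,\epsilon^{-e(n,s)},\]
where $C'_n$ depends only on $n$. The exponent is optimal for $s\leq n-2$ and for $s=n$.
\end{thmB}

The case $s=0$ is the volume bound for exceptional Fano varieties \cite{B19}, and the case $s=n$ is $(\Diamond)$. We do not compute the constants. We also do not claim that Theorem A is attained for every prescribed size of the $\epsilon_i$, see Question \ref{Q}.

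As in \cite{BDY}, we argue by induction along Mori fiber spaces with bounded fibers, using the canonical bundle formula. The use of complements to reach a bounded toroidal situation is due to Birkar \cite{B21,B23}, and the geometry of numbers goes back to the toric case \cite{BB,AB,A16}. The new point is that Minkowski's \emph{second} theorem converts each loss in the induction into a collection of intersecting divisors. An exchange lemma and a gluing lemma then show that the collections coming from the fiber and from the base add up. The results of \cite{BDY} are not used.

Section 1 contains the exchange lemma. In Section 2 we construct the extremal examples and outline the argument. Section 3 treats fibrations and the gluing lemma, and Section 4 the estimate on bounded fibers. Theorems A and B are proved in Section 5.

\section{Models and Small Divisors}
From now on $\delta$ is a rational number with $0<\delta\leq1/(n+1)$.

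\begin{definition}
A \textbf{big Calabi--Yau pair} is a $\QQ$-factorial projective klt pair $(X,B)$ with $K_X+B\sim_\QQ0$ and $B$ big. A prime divisor over $X$ is \textbf{small} if its log discrepancy is $<\delta$.
\end{definition}

If $K_X+\Lambda\sim_\QQ0$, then $\Lambda=-\Div(\omega)/N$ for a rational $N$-canonical form $\omega$. The same formula defines the crepant transform $\Lambda_Y$ on any normal variety $Y$ birational to $X$. We write $a_\Lambda(E)$ for the log discrepancy, which does not depend on $Y$.

A $\delta$-model $Y$ of a big Calabi--Yau pair is a birational contraction of an extraction of small divisors, so $(Y,B_Y)$ is again a big Calabi--Yau pair. In particular $Y$ is of Fano type and is a Mori dream space \cite{BCHM}. A $\delta$-model of $(Y,B_Y)$ is one of $(X,B)$, and hence
\begin{equation}\label{mono}
\epsilon_i(Y,B_Y;\delta)\geq\epsilon_i(X,B;\delta).
\end{equation}

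By \cite[Theorem 18.22]{K92}, if the boundary components of an lc pair are $\QQ$-Cartier, then the coefficients of those passing through a point of codimension $c$ add up to at most $c$. By the choice of $\delta$, for $j\leq n$ this gives:
\begin{equation}\label{codim}
\text{$j+1$ components of coefficient $>1-\delta$ meet in codimension $>j$.}
\end{equation}
In particular $\rk(\lambda)\leq n$ if $\dim X\leq n$.

\begin{lemma}\label{wall}
Let $(Y,B)$ be a big Calabi--Yau pair of dimension at most $n$, and let $g:Y\rightarrow T$ be the contraction of an extremal ray. Let $E_0,\dots,E_j$, with $j\leq n$, be distinct small divisors on $Y$ which all meet a fiber $G$ of $g$. Then $E_0$ and some $j-1$ of $E_1,\dots,E_j$ have a common point.
\end{lemma}
\begin{proof}
Since $G$ is connected, each $E_l$ which is not $g$-ample contains $G$. We may therefore assume that $E_1$ is $g$-ample.

Let $\widetilde Y$ be the spectrum of the multisection ring of line bundles forming a basis of ${\rm Pic}(Y)_\QQ$, with its torus $\mathbb T$. By \cite{HK}, the locus where some section of an ample class is nonzero is a $\mathbb T$-torsor over $Y$, and its complement has codimension at least two. Let $\widetilde B$ be the closure of the preimage of $B$. Its components are $\QQ$-Cartier. Wedging $\omega$ with the invariant volume form of $\mathbb T$ shows that $(\widetilde Y,\widetilde B)$ is crepant to the product of $(Y,B)$ with a toric variety and its toric boundary. So it is lc.

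Let $x_l$ be a homogeneous function defining a multiple of $E_l$. Let $h$ be the pull-back of a section of an ample bundle on $T$ which does not vanish at $g(G)$. The quotient of the affine variety $\{h\neq0\}\subseteq\widetilde Y$ by $\mathbb T$ is a neighborhood of $g(G)$. The image of each closed invariant set $\{x_l=0\}$ contains $g(G)$, so all these sets contain the unique closed orbit over $g(G)$.

Thus the set $\{h\neq0,\ x_l=0\text{ for }l\neq1\}$ is nonempty, and it has codimension at most $j$. By \eqref{codim} it contains a point with $x_1\neq0$. For $N\gg0$ the function $x_1h^N$ is a section of an ample class. Hence this point lies over $Y$, and its image is in $\bigcap_{l\neq1}E_l$.
\end{proof}

\begin{lemma}[Exchange]\label{exch}
Let $(X,B)$ be a big Calabi--Yau pair of dimension at most $n$, and let $E_0,\dots,E_j$ be distinct small divisors, $j\geq1$. If $E_1,\dots,E_j$ have a common point $y$ on a $\delta$-model $Y$, then $E_0$ and some $j-1$ of them have a common point on a $\delta$-model.
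\end{lemma}
\begin{proof}
If $E_0$ is exceptional over $Y$, extract it by an extremal contraction $Y'\rightarrow Y$. If $y$ is in the center of $E_0$, apply Lemma \ref{wall} to the fiber over $y$. Otherwise replace $Y$ by $Y'$.

Now $E_0$ is a divisor on $Y$, and a $(-E_0)$-MMP ends with a Mori fiber space. Consider the first extremal contraction whose fiber through $y$ has positive dimension. The previous steps are isomorphisms near $y$. The divisor $E_0$ is relatively ample, so it meets this fiber, and Lemma \ref{wall} applies.
\end{proof}

\section{A Guiding Example}
The following varieties are built from the weighted projective spaces of \cite[Example 6.3]{A16}. For $s=1$ they are projective cones.

\begin{example}\label{ex}
Let $1\leq s\leq n-1$, let $Z$ be a klt Fano variety of dimension $n-s$, and let $q\geq2$ be such that $H=-qK_Z$ is Cartier. Put
\[u_1=q,\quad u_{i+1}=u_i(u_i+1),\quad p=\prod_{i=1}^s(u_i+1),\quad b_i=\frac{p}{u_i+1}.\]
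Then $\sum_{i=1}^s b_i=(p-1)/q$, and $p$ has degree $2^s-1$ as a polynomial in $q$. Define
\[X={\rm Proj}\Big(\bigoplus_{j\geq0}H^0(Z,jH)\Big)[x_1,\dots,x_s],\qquad\deg x_i=b_i.\]
There is a birational morphism $Y\rightarrow X$, where $Y\rightarrow Z$ is a locally trivial bundle with fiber $\PP(1,b_1,\dots,b_s)$. Its exceptional divisor is $E\cong Z\times\PP(b_1,\dots,b_s)$. If $M$ denotes the pull-back of $\OO_X(1)$, then $E\sim M-H$ and $K_Y\sim K_Z-E-(\sum b_i)M$. Therefore
\[q\big(K_Y+(1-1/q)E\big)\sim-pM,\]
which is Cartier because every $b_i$ divides $p$. We conclude:
\begin{enumerate}
\item[(a)] $X$ is a $1/q$-lc Fano variety, crepant to the klt pair $(Y,(1-1/q)E)$.
\item[(b)] $\Vol(-K_X)=p^{n-s+1}q^{-s}\Vol(-K_Z)$, which has order $q^{e(n,s)}$.
\item[(c)] If $Z=\PP^{n-s}$, then $X$ is a weighted projective space and $\epsilon_{s+1}=1$.
\end{enumerate}
For (c), note that the divisors of log discrepancy $<1$ are toric and dominate $Z$. So they lie in a sublattice of rank $s$. Every $1$-model is a birational contraction of a toric variety, hence is a simplicial toric variety. On it, toric divisors with a common point are linearly independent.
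\end{example}

The example suggests that each further independent small divisor doubles the relevant exponent. Accordingly, for a big Calabi--Yau pair and $k\geq0$ we put
\[\theta_k(X)=\prod_{i=1}^k\Big(\frac{\epsilon_i(X,B;\delta)}{\delta}\Big)^{2^{i-1}}.\]
Equivalently,
\begin{equation}\label{layer}
-\log\theta_k(X)=\int_0^\delta\big(2^{\min\{\rk(\lambda),k\}}-1\big)\frac{d\lambda}{\lambda}.
\end{equation}
The proof of Theorem A has the following steps.
\begin{itemize}
\item Replace $X$ by a $\delta$-lc Mori fiber space $X\rightarrow Z$, of relative dimension $r$.
\item Bound from below an anticanonical threshold $t$ of the generic fiber, and the log discrepancies induced on $Z$, in terms of intersecting small divisors.
\item Combine these divisors with those of $Z$ to get $t\,\theta_k(Z)\geq c\,\theta_{k+r}(X)$.
\item Conclude by induction that anticanonical divisors have bounded weighted multiplicity at a general point, for the weights $\theta_0,\dots,\theta_{n-1}$.
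\end{itemize}

\section{Fibrations}
In this section $(X,B)$ is a big Calabi--Yau pair and $f:X\rightarrow Z$ is a contraction, with generic fiber $F$ over $K=\CC(Z)$. We allow $Z$ to be a point. A prime divisor $E$ over $X$ is \emph{horizontal} if $\ord_E$ is trivial on $K$. Otherwise $\ord_E|_K=m_E\ord_\zeta$ for a prime divisor $\zeta$ over $Z$ and an integer $m_E>0$, and we say that $E$ \emph{lies over} $\zeta$. If $K_X+\Lambda\sim_\QQ0$ and $(X,\Lambda)$ is klt along $F$, put
\[\psi_\Lambda(\zeta)=\min\{a_\Lambda(E)/m_E\mid E\text{ lies over }\zeta\}.\]
The minimum is attained on a log resolution.

\begin{lemma}\label{cbf}
Let $\Lambda\geq0$ be as above. There is $\Lambda_Z\geq0$ with $K_Z+\Lambda_Z\sim_\QQ0$ and $a_{\Lambda_Z}\leq\psi_\Lambda$. If $(X,\Lambda)$ is klt, we can also arrange that $a_{\Lambda_Z}\geq\psi_\Lambda/2$.
\end{lemma}
\begin{proof}
By Ambro's canonical bundle formula \cite{A04}, \cite[Theorem 3.3]{A05}, there is a resolution $Z^\sharp\rightarrow Z$ with $K_{Z^\sharp}+\Lambda^\sharp+M\sim_\QQ0$ and the following properties. The divisor $\Lambda^\sharp$ has simple normal crossings, its push-forward to $Z$ is effective, and $(Z^\sharp,\Lambda^\sharp)$ has log discrepancies $\psi_\Lambda$. The divisor $M$ is the pull-back of a nef and big divisor by a contraction.

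Hence $M\sim_\QQ M_k+G/k$ for all large $k$, with $M_k$ semi-ample and $G\geq0$ fixed. Take $k\gg0$, choose $M_k\geq0$ general with small coefficients, and let $\Lambda_Z$ be the push-forward of $\Lambda^\sharp+M_k+G/k$. In the klt case $(Z^\sharp,\Lambda^\sharp+2M_k+2G/k)$ has nonnegative log discrepancies, which is the second assertion.
\end{proof}

The next lemma is a standard use of the minimal model program, cf. \cite[Lemma 2.11]{MM}.

\begin{lemma}\label{contr}
Let $W\rightarrow Z'$ be a projective morphism birational to $f$, with $W$ smooth and $Z'$ normal and quasi-projective, such that $W_K\rightarrow F$ is a morphism. Let $\Lambda$ be a divisor on $W$ with coefficients $<1$, such that $K_W+\Lambda\sim_\QQ0$ and $\Lambda=B_W$ on $W_K$. Let $G$ be a reduced divisor containing the negative components of $\Lambda$, such that $G\cup{\rm Supp}\,\Lambda$ has simple normal crossings. Assume that
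\begin{enumerate}
\item the horizontal components of $G$ are exceptional over $X$, and the other horizontal exceptional divisors have $a_B<1$;
\item over each prime divisor of $Z'$ lies a prime divisor of $W$ which is not in $G$.
\end{enumerate}
Then there is a birational contraction $W\dashrightarrow Y$ over $Z'$ which contracts exactly $G$, where $Y$ is $\QQ$-factorial and of Fano type over $Z'$.

Suppose moreover that $W\rightarrow Z'$ factors through a birational morphism to a normal variety $\overline U$, projective over $Z'$. If $U\subseteq\overline U$ is a smooth open set over which $G$ is exactly the exceptional divisor, then we may assume that $U$ is an open subset of $Y$.
\end{lemma}
\begin{proof}
Choose $G'\geq0$ with support $G$ such that $\Lambda+G'$ has coefficients in $(0,1)$ along $G$. This is a klt boundary, and it is big over $Z'$ by (1). By \cite{BCHM}, an MMP over $Z'$ for $K_W+\Lambda+G'\sim_\QQ G'$ ends with a model $Y$ on which $G'_Y$ is relatively semi-ample. Each step is an isomorphism outside the support of $G'$.

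By (1), the multiples of $G'$ have only constant sections on $W_K$. So $G'_Y$ is the pull-back of an effective divisor $G''$ on a birational model $Z''\rightarrow Z'$, and $G''$ is ample over $Z'$. By (2) it is exceptional, and by the negativity lemma it is zero. Thus $G$ is contracted, and $\Lambda_Y$ shows that $Y$ is of Fano type over $Z'$.

For the last assertion, run the MMP first over $\overline U$. Over $U$ it contracts $G$, by the negativity lemma, and the result is small over $U$, hence isomorphic to $U$. The later steps do not affect $U$.
\end{proof}

We write $\zeta=0$ for the trivial valuation of $K$, and $\OO_\zeta\subseteq K$ for the valuation ring of $\zeta$.

\begin{definition}
Let $\zeta$ be $0$ or a prime divisor over $Z$. A \textbf{chart of size $m$ over $\zeta$} is a point $\xi$ of a smooth variety $U$ birational to $X$, together with small divisors $E_1,\dots,E_m$ on $U$ meeting transversally at $\xi$, such that
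\begin{enumerate}
\item $\OO_{U,\xi}$ dominates $\OO_\zeta$, and $U_K\rightarrow F$ is a morphism;
\item every other prime divisor of $U$ through $\xi$ is a horizontal divisor of $X$.
\end{enumerate}
For $\lambda<\delta$, let $\sigma_\zeta(\lambda)$ be the largest size of a chart over $\zeta$ with $a_B(E_i)\leq\lambda$ for all $i$, or $0$ if there is none. Put
\[I_\zeta=\int_0^\delta\sigma_\zeta(\lambda)\frac{d\lambda}{\lambda}.\]
\end{definition}

If $r=\dim F$, then $\sigma_0\leq r$ and $\sigma_\zeta\leq r+1$. If $\zeta\neq0$, then at least one of the $E_i$ lies over $\zeta$.

\begin{lemma}[Gluing]\label{glue}
Let $Z'$ be a $\QQ$-factorial projective variety birational to $Z$, such that a small divisor lies over each prime divisor of $Z'$ which is exceptional over $Z$. Let $\zeta_0,\dots,\zeta_j$ be distinct prime divisors of $Z'$ with a common point $z$, where we also allow $\zeta_0=0$. Let $\lambda<\delta$. Assume that for $1\leq l\leq j$ a divisor $E'_l$ with $a_B(E'_l)\leq\lambda$ lies over $\zeta_l$, and that $\sigma_{\zeta_0}(\lambda)>0$ if $\zeta_0\neq0$. Then
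\[\rk(\lambda)\geq\sigma_{\zeta_0}(\lambda)+j.\]
\end{lemma}
\begin{proof}
Take a chart $(U,\xi,E_1,\dots,E_m)$ computing $m=\sigma_{\zeta_0}(\lambda)$. If $m=0$, take for $\xi$ the generic point. Shrink $U$ and compactify it to a normal variety $\overline U$, projective over $Z'$. Choose one small divisor over each divisor of $Z'$, other than $\zeta_0,\dots,\zeta_j$, which is exceptional over $Z$. Call these divisors, the $E_i$ and the $E'_l$ \emph{marked}.

Let $W$ be a sufficiently high log resolution dominating $X$ and $\overline U$ and carrying the marked divisors. Let $G$ be the sum of the unmarked prime divisors of $W$ which are exceptional over $X$, or lie over one of the divisors $\zeta_0,\dots,\zeta_j$, or have image of codimension at least two in $Z'$. The hypotheses of Lemma \ref{contr} hold for $\Lambda=B_W$. By the definition of a chart, after shrinking $U$ around $\xi$ the divisor $G$ is exactly the exceptional divisor over $U$. We obtain a $\delta$-model $Y\supseteq U$ with a morphism $Y\rightarrow Z'$.

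For $l\geq1$ the preimage of $\zeta_l$ in $Y$ has pure codimension one, so it equals $E'_l$ as a set. The closure of $\xi$ in $Y$ maps onto $\zeta_0$, or onto $Z'$ if $\zeta_0=0$. It therefore contains a point over $z$, and this point lies on all the $E_i$ and all the $E'_l$.
\end{proof}

\section{Charts on Mori Fiber Spaces}
We use the following three theorems.
\begin{itemize}
\item The $\delta$-lc Fano varieties of dimension at most $n$ form a bounded family \cite[Theorem 1.1]{B21}.
\item There is $N=N(n)$ with the following property \cite[Theorems 1.7 and 1.8]{B19}. Let $Y\rightarrow Z$ be a contraction of Fano type with $\dim Y\leq n$. Let $E$ be reduced, with $(Y,E)$ lc and $-(K_Y+E)$ nef over $Z$. Then over a neighborhood of any point of $Z$ there is $\Theta\geq E$ with $(Y,\Theta)$ lc and $N(K_Y+\Theta)\sim0$.
\item A dominant morphism of projective varieties becomes, after birational modifications, a toroidal morphism of smooth projective varieties with simple normal crossing boundaries. The boundary of the source may be assumed to contain the exceptional locus and the preimage of a given proper closed subset \cite{AK}, \cite[Theorem 1.1]{ADK}.
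\end{itemize}

\begin{proposition}\label{mink}
There is a rational number $c=c(n,\delta)\in(0,1)$ with the following property. Let $(X,B)$ be a big Calabi--Yau pair of dimension $n$ with $X$ $\delta$-lc, and let $f:X\rightarrow Z$ be a $K_X$-Mori fiber space. Then
\begin{enumerate}
\item $\psi_B(\zeta)\geq c\,e^{-I_\zeta}$ for every prime divisor $\zeta$ over $Z$;
\item $(X,(1-t)B+tD)$ is klt along $F$ whenever $0\leq D\sim_\QQ-K_X$ and $0\leq t\leq c\,e^{-I_0}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We treat both statements together. Here ``bounded'' and the constants $C_i$ refer to bounds depending only on $n$ and $\delta$. Let $r=\dim F$.

In case (1), let $E$ be a divisor computing $\psi_B(\zeta)$. In case (2), put $\zeta=0$. We may assume that there is $t_0\in(0,1]$ such that $(X,(1-t_0)B+t_0D)$ is lc but not klt along $F$, and we let $E$ be a horizontal divisor of log discrepancy zero for this pair.

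\medskip\noindent\emph{Step 1. There is a rational $N$-canonical form $\omega$ such that $\Theta=-\Div(\omega)/N$ is effective on $F$, $a_\Theta(E)=0$, and $a_\Theta\geq0$ on all divisors which are horizontal or lie over $\zeta$.}

Let $Z'$ be a small smooth neighborhood of the generic point of $\zeta$ on a birational model of $Z$. We first find $Y\rightarrow Z'$ of Fano type, carrying $E$ and all divisors of $F$, with an lc boundary $\Lambda\geq E$ such that $K_Y+\Lambda\sim_\QQ0$.

In case (1), take a log resolution $\phi:W\rightarrow Z'$ carrying $E$. Apply Lemma \ref{contr} to $B_W+(\psi_B(\zeta)-\eta)\phi^*\zeta$, with $0<\eta\ll1$, contracting the horizontal exceptional divisors and all divisors over $\zeta$ except $E$. Then let $\Lambda$ be the push-forward of $B_W+\psi_B(\zeta)\phi^*\zeta$. In case (2), extract $E$ using the klt pair given by a value of $t$ slightly less than $t_0$, and let $\Lambda$ be the crepant transform of $(1-t_0)B+t_0D$.

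An MMP over $Z'$ for $-(K_Y+E)\sim_\QQ\Lambda-E\geq0$ ends with an lc pair whose log canonical divisor is anti-nef. Take an $N$-complement of this pair over a general point of $\zeta$. By the negativity lemma its crepant transform on $Y$ is at least $E$. This proves the claim.

\medskip\noindent\emph{Step 2. A bounded cone containing $E$.}

A bounded multiple of $-K_F$ is very ample of bounded degree, and $N\Theta_F\in|-NK_F|$. So $(F,{\rm Supp}\,\Theta_F)$ is the fiber over a $K$-point of a fixed family of finite type. By toroidalization and Noetherian induction on the base of this family, there are finitely many toroidal morphisms $\mathcal W\rightarrow\mathcal M$ of smooth projective varieties with the following property. For one of them, and for a $K$-point of the interior of $\mathcal M$, there is a birational morphism $\mathcal W_K\rightarrow F$ which embeds the interior of $\mathcal W_K$ in $F\setminus{\rm Supp}\,\Theta_F$.

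Extend the $K$-point to $\Spec\OO_\zeta\rightarrow\mathcal M$, and let $V$ be the fiber product with $\mathcal W$ in the category of fine saturated log schemes. It is finite over the ordinary fiber product and log smooth over $\OO_\zeta$, hence toroidal \cite{Kato}. The divisor $\Theta_V$ is supported on the boundary $\partial V$, and $\Theta_V\leq\partial V$. Since $a_\Theta(E)=0$, the divisor $E$ is toroidal, its center is the generic point $\gamma$ of a stratum, and $\Theta_V=\partial V$ near $\gamma$.

Let $x_1,\dots,x_k$ be local equations of the boundary components of $\mathcal W$ through the image of $\gamma$. The boundary equations of $\mathcal M$ at the image point pull back to monomials in the $x_i$, up to units. Let $P$ be the matrix of exponents, which belongs to a finite list, and let $\nu$ be the vector of orders of these equations along $\zeta$. The cone of $V$ at $\gamma$ is
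\[\Sigma=\{(w,m)\in\RR_{\geq0}^k\times\RR_{\geq0}\mid Pw=m\nu\}\]
in case (1). In case (2) it is $\Sigma=\RR^k_{\geq0}$, and we put $P=0$. In both cases the lattice $\Gamma$ consists of the integral points of the linear span of $\Sigma$, and $E$ is an interior point of $\Sigma$.

Each $u\in\Sigma$ defines a monomial valuation $v_u$, continuous in $u$, with $v_u(x_i)=w_i$. In case (1) it restricts to $m\ord_\zeta$ on $K$. For $N'$ sufficiently divisible, write $N'(\Theta-B)=\Div(g)$. As $a_\Theta$ vanishes on $\Sigma$, the log discrepancy $a_B$ is given on $\Sigma$ by the homogeneous function
\[a(u)=v_u(g)/N'.\]
Let $\Sigma_1$ be the slice $\{m=1\}$ of $\Sigma$ in case (1), and $\Sigma_1=\Sigma$ in case (2).

\medskip\noindent\emph{Step 3. The function $a$ is $C_1$-Lipschitz on $\Sigma_1$ for the norm $|w|=\max|w_i|$.}

Fix once and for all a finite cover of each $\mathcal W$ by complements of ample divisors on which the boundary components are principal, and fix generators of their coordinate rings. We take the $x_i$ from these data. Choose a subset $x'$ of the $x_i$ such that the corresponding $w_i$ are coordinates on $\ker P$. Choose a subset $z'$ of the generators whose residues form a transcendence basis of $\CC(\gamma)$ over the residue field of $\OO_\zeta$. This is possible because $V$ is finite over the ordinary fiber product. Since $\dim\Sigma$ is the codimension of $\gamma$, the sets $x'$ and $z'$ have $r$ elements together.

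For $u\in\Sigma_1$ and $\kappa_{\alpha\beta}\in K$ we have
\begin{equation}\label{gauss}
v_u\Big(\sum\kappa_{\alpha\beta}x'^\alpha z'^\beta\Big)=\min_{\kappa_{\alpha\beta}\neq0}\big(\ord_\zeta\kappa_{\alpha\beta}+\langle\alpha,w\rangle\big).
\end{equation}
Indeed this holds when $1$ and the values of the $x'$ are linearly independent over $\QQ$, and hence everywhere by continuity. In particular $(x',z')$ is a transcendence basis of $K(F)$ over $K$.

Let $\sum_jc_j(x',z')g^j=0$ be the equation of the image of $(x',z',g):F\dashrightarrow(\PP^1_K)^{r+1}$. The functions $x'$ and $z'$ are ratios of sections of a fixed ample bundle on $\mathcal W$, and $g$ is a ratio of sections of the pull-back of $-N'K_F$. Computing intersection numbers on $\mathcal W_K$ gives $\deg c_j\leq C_2N'$. By \eqref{gauss}, each $v_u(c_j)$ is $C_2N'$-Lipschitz on $\Sigma_1$.

For every $u$, two terms of the equation have the same value, so
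\[v_u(g)=\frac{v_u(c_i)-v_u(c_j)}{j-i}\]
for some $i\neq j$. A continuous function on a convex set which agrees at each point with one of finitely many $L$-Lipschitz functions is $L$-Lipschitz. This proves the claim, with $C_1=2C_2$. In case (2) the same argument applies to a function $g'$ with $\Div(g')=N'(D-B)$.

\medskip\noindent\emph{Step 4. Successive minima.}

In case (2), let $m$ denote a coordinate $w_i$ which is largest at $E$. In both cases let $u_0$ be the point of the ray of $E$ with $m=1$, let $y$ be its vector $w$, and put $\tau=a(u_0)>0$. In case (1) we have $\tau=\psi_B(\zeta)$. In case (2) we have $\tau=t_0v_{u_0}(g')/N'\leq C_1t_0$ by Step 3. So it suffices to prove that $\tau\geq e^{-I_\zeta}/C_3$.

Consider the norm
\[\|u\|=\max\{\tau|m|,\ |w-my|\}\]
on $\Gamma_\RR$. The kernel of $m$ on $\Gamma$ belongs to a finite list of sublattices of $\ZZ^k$. The index of $m(\Gamma)$ in $\ZZ$ is bounded: in case (1) it is the order of the torsion element $\nu$ of ${\rm coker}\,P$, and in case (2) it is one. Hence the unit ball has volume at least $1/(C_4\tau)$ with respect to $\Gamma$. By Minkowski's second theorem there are linearly independent $u_1,\dots,u_d\in\Gamma$, where $d=\dim\Sigma\leq n$, whose norms $\lambda_1\leq\dots\leq\lambda_d$ satisfy
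\[\lambda_1\cdots\lambda_d\leq2^nC_4\tau.\]
We choose the signs so that $m(u_i)\geq0$.

Put $C_5=n(C_1+1)$ and suppose that $C_5\lambda_i<\delta$. For $l\leq i$, the coordinates of $u_l$ are integers greater than $-1$, so $u_l\in\Sigma$. Moreover $m(u_l)>0$, as otherwise $u_l=0$. The lattice $\Gamma\cap\sum_{l\leq i}\RR u_l$ has a basis consisting of combinations of $u_1,\dots,u_i$ with coefficients in $[0,1]$. By Step 3 each member $u$ of this basis satisfies
\[a(u)\leq m\tau+C_1|w-my|\leq C_5\lambda_i.\]
The basis spans a regular subcone of $\Sigma$. The associated toroidal open set, spread out to a variety, is a chart of size $i$ over $\zeta$ at the generic point of its closed stratum. Thus $\sigma_\zeta(\lambda)\geq i$ for $C_5\lambda_i\leq\lambda<\delta$. It follows that
\[I_\zeta\geq\sum_{i=1}^d\log\frac{\delta}{C_5\lambda_i}\geq\log\frac{1}{C_3\tau},\]
as required.
\end{proof}

\section{Log Fano Varieties}
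Let $f:X\rightarrow Z$ and $c$ be as in Proposition \ref{mink}, and let $r=\dim F$. Choose $B_Z$ by Lemma \ref{cbf}, so that $\psi_B/2\leq a_{B_Z}\leq\psi_B$. The variety $Z$ is $\QQ$-factorial and of Fano type \cite{FG}, so $(Z,B_Z)$ is a big Calabi--Yau pair. On $Z$ we define small divisors and $\theta_k(Z)$ using the constant
\[\delta'=\min\{\delta,c/2\}.\]
If $\zeta$ is small, then $\psi_B(\zeta)<c$. Hence $I_\zeta>0$, and a small divisor lies over $\zeta$. In particular, Lemma \ref{glue} applies to every $\delta'$-model $Z'$ of $(Z,B_Z)$.

\begin{proposition}\label{key}
Put $t=c\,e^{-I_0}$. Then $t\,\theta_k(Z)\geq c\,\theta_{k+r}(X)$ for $0\leq k\leq n-r$.
\end{proposition}
\begin{proof}
For $\lambda<\delta$, call a small divisor over $Z$ \emph{$\lambda$-liftable} if a divisor with $a_B\leq\lambda$ lies over it. Let $J(\lambda)$ be the largest number of $\lambda$-liftable divisors with a common point on a $\delta'$-model. Lemma \ref{glue} with $\zeta_0=0$ gives
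\[\rk(\lambda)\geq\sigma_0(\lambda)+J(\lambda).\]
Let $\zeta$ be small with $\sigma_\zeta(\lambda)>0$. By Lemma \ref{exch}, $\zeta$ and $J(\lambda)-1$ other $\lambda$-liftable divisors have a common point on a $\delta'$-model. Lemma \ref{glue} with $\zeta_0=\zeta$ gives
\[\rk(\lambda)\geq\sigma_\zeta(\lambda)+J(\lambda)-1.\]
So the function $h=\min\{r,\rk-J\}$ satisfies $\sigma_0\leq h$, and $\sigma_\zeta\leq h+1$ for every small $\zeta$.

Write $\eta_j=\epsilon_j(Z,B_Z;\delta')$. We claim that
\begin{equation}\label{eta}
\log\frac{\delta'}{\eta_j}\leq\int_{\{J\geq j\}}(h+1)\frac{d\lambda}{\lambda}.
\end{equation}
We may assume that $\eta_j<\delta'$. Take $j$ divisors of log discrepancy $\leq\eta_j$ with a common point on a $\delta'$-model. Let $\zeta$ be one of them which is the last to become $\lambda$-liftable as $\lambda$ increases. Then $\sigma_\zeta(\lambda)>0$ implies $J(\lambda)\geq j$, so $I_\zeta$ is at most the right hand side of \eqref{eta}. On the other hand $\eta_j\geq\psi_B(\zeta)/2\geq\delta'e^{-I_\zeta}$ by Proposition \ref{mink}(1). This proves the claim.

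Multiply \eqref{eta} by $2^{j-1}$, sum over $j\leq k$, and add $I_0\leq\int_0^\delta h\,d\lambda/\lambda$. We obtain
\[I_0-\log\theta_k(Z)\leq\int_0^\delta\big((h+1)2^{\min\{J,k\}}-1\big)\frac{d\lambda}{\lambda}.\]
Now $h+1\leq2^h$ and $h+\min\{J,k\}\leq\min\{\rk,k+r\}$. By \eqref{layer}, the integral is at most $-\log\theta_{k+r}(X)$.
\end{proof}

\begin{theorem}\label{ind}
There is $C=C(n,\delta)$ such that the following hold for every $n$-dimensional big Calabi--Yau pair $(X,B)$.
\begin{enumerate}
\item At a general point $x\in X$ there are local coordinates such that the monomial valuation $v$ with weights $\theta_0(X),\dots,\theta_{n-1}(X)$ satisfies $v(D)\leq C$ for all $0\leq D\sim_\QQ-K_X$.
\item For all such $D$ and $0\leq\mu\leq\theta_n(X)/C$, the pair $(X,(1-\mu)B+\mu D)$ is klt.
\item $\Vol(-K_X)\leq C^n/\prod_{k=0}^{n-1}\theta_k(X)$.
\end{enumerate}
\end{theorem}
\begin{proof}
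By (1), the space $H^0(X,-mK_X)$ injects into $\OO_{X,x}/\{v>Cm\}$. Counting monomials gives (3). We prove (1) and (2) by induction on $n$, for all $\delta$ at once, the case $n=0$ being trivial.

Extract all divisors with $a(E,X,0)<\delta$. They are small, the resulting variety is $\delta$-lc, and the crepant transform of every $D$ is effective. Then run an MMP for the canonical divisor. By \eqref{mono} the numbers $\theta_k$ do not decrease. So we may assume that $X$ is $\delta$-lc and that $f:X\rightarrow Z$ is a Mori fiber space. We keep the notation above; note that $t$ and the $\theta_k$ are rational.

Given $D$, put $\Lambda=(1-t)B+tD$. The pair $(X,\Lambda)$ is klt along $F$ by Proposition \ref{mink}(2). Let $\Lambda_Z$ be given by Lemma \ref{cbf}, and let $C'=C(n-r,\delta')\geq1$.

Put $t'=\theta_{n-r}(Z)/C'$. By induction,
\[(1-t')\psi_B+t'\psi_\Lambda\geq(1-t')a_{B_Z}+t'a_{\Lambda_Z}>0.\]
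Hence the boundary $(1-t')B+t'\Lambda=(1-tt')B+tt'D$ is klt. Now (2) follows from Proposition \ref{key}.

For (1), let $x$ be general, $z=f(x)$ and $X_z=f^{-1}(z)$. The fiber $X_z$ is a $\delta$-lc Fano variety. By boundedness there is $C''=C''(n,\delta)$ such that nonzero sections of $-mK_{X_z}$ have multiplicity at most $C''m$ at $x$. This settles the case where $Z$ is a point.

Otherwise, let $v_Z$ be the valuation at $z$ given by induction. Complete the coordinates at $z$ to coordinates at $x$. Let $v'$ be the monomial valuation which has the weights of $v_Z$ on the base coordinates and weight $0$ on the others. Its center is $X_z\not\subseteq{\rm Supp}\,B$. Extend log discrepancies homogeneously to multiples of divisorial valuations, and let $A$ be the sum of the weights of $v_Z$. Then
\[A-t\,v'(D)=a_\Lambda(v')\geq\psi_\Lambda(v_Z)\geq a_{\Lambda_Z}(v_Z)=A-v_Z(\Lambda_Z).\]
Hence $t\,v'(D)\leq C'$.

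Let $v''$ be the monomial valuation with weight $1$ on the $r$ fiber coordinates and weights $t\,\theta_0(Z),\dots,t\,\theta_{n-r-1}(Z)$ on the base coordinates. Consider a section of $-mK_X$ defining $mD$. Its $v'$-initial form is a polynomial in the base coordinates, whose coefficients are sections of $-mK_{X_z}$ on the smooth locus of the normal variety $X_z$. One of them is nonzero, and therefore
\[v''(D)\leq t\,v'(D)+C''\leq C'+C''.\]
By Proposition \ref{key}, the weights of $v''$ are at least $c\,\theta_0(X),\dots,c\,\theta_{n-1}(X)$. Thus $v(D)\leq(C'+C'')/c$.
\end{proof}

\begin{theorem}\label{I}
Every $n$-dimensional klt weak log Fano pair $(X,\Delta)$ satisfies
\[\Vol(-K_X)\leq C_n\prod_{i=1}^{n-1}\epsilon_i^{-(n-i)2^{i-1}}.\]
Suppose that $\Vol(-K_X)\leq C\prod\epsilon_i^{-e_i}$, with $e_i\geq0$, holds for all $n$-dimensional weighted projective spaces. Then $\prod\epsilon_i^{-e_i}\geq\prod_{i<n}\epsilon_i^{-(n-i)2^{i-1}}$ whenever $0<\epsilon_1\leq\epsilon_2\leq\dots\leq1$.
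\end{theorem}
\begin{proof}
After a small modification, $X$ is $\QQ$-factorial. Let $\delta=1/(n+1)$ and $B=\Delta+G/m$, where $m$ is large and divisible and $G$ is a general member of the free system $|-m(K_X+\Delta)|$. Then $(X,B)$ is a big Calabi--Yau pair. It has the same small divisors as $(X,\Delta)$, with the same log discrepancies. Hence
\[\epsilon_i(X,B;\delta)\geq\min\{\delta,\epsilon_i\}\geq\delta\epsilon_i.\]
The first assertion now follows from Theorem \ref{ind}(3), since the $i$-th factor occurs in $\theta_k$ for $n-i$ values of $k\leq n-1$.

Example \ref{ex} with $Z=\PP^{n-s}$ and $q\rightarrow\infty$ gives $e_1+\dots+e_s\geq e(n,s)$ for $s\leq n-1$. The second assertion follows by summation by parts.
\end{proof}

\begin{theorem}\label{II}
Let $(X,\Delta)$ be an $n$-dimensional $\epsilon$-lc weak log Fano pair with $\reg(X)<s\leq n$. Then $\Vol(-K_X)\leq C'_n\epsilon^{-e(n,s)}$. The exponent is optimal for $s\leq n-2$ and for $s=n$.
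\end{theorem}
\begin{proof}
By Theorem \ref{I} it suffices to show that $\epsilon_{s+1}\geq\delta$ for a sufficiently small $\delta=\delta(n)$. Suppose that $s+1$ divisors of log discrepancy $<\delta$ have a common point on a $1$-model $Y$. Let $X'\rightarrow X$ be a $\QQ$-factorial extraction of all divisors of log discrepancy $<1$, and let $S$ be the sum of our $s+1$ divisors on $X'$. The variety $X'$ is of Fano type and has a klt boundary $B'\geq(1-\delta)S$ with $K_{X'}+B'\sim_\QQ0$.

We argue as in \cite{B19}, running a $-(K_{X'}+S)$-MMP. By the ACC for log canonical thresholds \cite[Theorem 1.1]{HMX}, the final pair $(X'',S'')$ is lc. If the MMP ended with a Mori fiber space, then $K_{X''}+bS''$ would be numerically trivial on a general fiber for some $b\in[1-\delta,1)$, with $S''$ meeting that fiber. For small $\delta$ this contradicts the global ACC \cite[Theorem 1.5]{HMX}. So $-(K_{X''}+S'')$ is semi-ample. We obtain an lc boundary $\Theta\geq S$ on $X'$ with $K_{X'}+\Theta\sim_\QQ0$.

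The crepant transforms of $\Theta$ on $X$ and on $Y$ are effective. On $Y$ there are $s+1$ $\QQ$-Cartier components of coefficient one with a common point. By \cite[Theorem 18.22]{K92} and \cite[Proposition 34]{dFKX}, at a generic point of their intersection the pair is simplicial toroidal with $s+1$ boundary components. Hence $\reg(X)\geq s$, a contradiction.

For optimality, the case $s=0$ is trivial. The case $s=n$ follows from Example \ref{ex}, as $e(n,n)=e(n,n-1)$. Let $1\leq s\leq n-2$. In Example \ref{ex} take for $Z$ an exceptional Fano variety, which exists in every dimension at least two, see \cite{Tot}. By \cite[Theorem 1.7]{B21} its $\alpha$-invariant is greater than one. Hence $a_{\Lambda_Z}(\zeta)\geq(1-1/\alpha)\,a(\zeta,Z,0)$ for all $\zeta$ and all $0\leq\Lambda_Z\sim_\QQ-K_Z$.

Let $(X,\Theta)$ be lc and $(X,B)$ be klt, with $\Theta\sim_\QQ B\sim_\QQ-K_X$. Both crepant transforms are effective on a $\QQ$-factorialization of the bundle $Y$ of Example \ref{ex}. Suppose that a divisor with $a_\Theta=0$ lies over some $\zeta$. Lemma \ref{cbf}, applied to $(1-\mu)\Theta+\mu B$ with $\mu\rightarrow0$, makes $a_{\Lambda_Z}(\zeta)$ arbitrarily small, which is impossible. So all lc places of $(X,\Theta)$ dominate $Z$. The lc strata of a log resolution then have codimension at most $s$, and $\reg(X)<s$. We conclude by Example \ref{ex}(a) and (b).
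\end{proof}

Example \ref{ex} attains Theorem \ref{I} when the first $s$ successive log discrepancies are comparable and the others equal one. This leaves the intermediate cases open.

\begin{qn}\label{Q}
What is the exact order of the largest volume when $\epsilon_1,\dots,\epsilon_{n-1}$ tend to zero at different rates?
\end{qn}

\end{document}
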